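\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\states}{{\mathcal O}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of reversibility of $SLE_\kappa$ for $\kappa\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the reversibility of chordal $SLE_\kappa$, $\kappa\le4$, from
It\^o's formula, scaling, and one commutator computation. For $4<\kappa<8$
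the same proof gives the reversibility of the outer boundary.
\end{abstract}

\section{Introduction}

The chordal Schramm--Loewner evolution ($SLE_\kappa$) is a random curve
joining two boundary points of a simply connected domain. Schramm
\cite{schramm} introduced it to describe scaling limits of planar lattice
models. We use the normalization of \cite{lawler}, with $a=2/\kappa$. Given a
continuous real function $U_s$, solve
\begin{equation}\label{loewner}
 \p_s g_s(z)=\frac{a}{g_s(z)-U_s},\qquad g_0(z)=z,
\end{equation}
and let $D_s$ be the set of points of the upper half plane $\Half$ whose
solution survives past time $s$. Then $g_s$ maps $D_s$ conformally onto
$\Half$, and $g_s(z)=z+as/z+O(|z|^{-2})$ at infinity. If $U$ is a standard
Brownian motion, $D_s$ is the unbounded component of
$\Half\setminus\gamma[0,s]$ for a curve $\gamma$ from $0$ to $\infty$
\cite{rs}. This curve and its conformal images, taken up to parametrization,
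are called $SLE_\kappa$.

The construction gives the two endpoints very different roles. Reversibility
says that exchanging them only changes the direction in which the curve is
traversed. Dub\'edat \cite{dubedat} showed that the growth processes at the
two ends commute locally. Zhan \cite{zhan} proved reversibility for
$\kappa\le4$ by building a coupling of two entire curves out of local
commutation. Miller and Sheffield \cite{ig2,ig3} gave a proof with the Gaussian
free field and also settled $4<\kappa<8$. Lawler and Yearwood \cite{ly}
replaced Zhan's coupling by an interpolation between the two directions, for
curves conditioned on their total capacity. Recently Xie \cite{xie} derived
the case $\kappa\le4$ from a uniqueness theorem for generalized restriction
measures. That route uses the Brownian loop measure, the restriction formula
for $SLE_\kappa(\rho)$, and a moment argument that undoes composition with an
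independent random conformal map.

In this note we never place two curves in the same domain. We need no loop
measure, restriction formula, free field, or conditioning. The argument runs as
follows.

\begin{itemize}
\item For real $x<y$, let $u$ be the expectation, for $SLE_\kappa$ from $x$ to
$y$, of a smooth function of the total capacity and of finitely many values of
the final conformal map. Scaling shows that $u$ is smooth.

\item Let $L$ and $\tilde L$ be the generators for growth from $x$ and from
$y$. The Markov property gives $Lu=0$.

\item By the formula for $[L,\tilde L]$, the function $w=(y-x)(L-\tilde L)u$
gives a local martingale for a third Loewner evolution. This local martingale
is dominated and ends at zero, so $w=0$.

\item Hence $\tilde Lu=0$, and optional stopping shows that $u$ is also the
expectation for $SLE_\kappa$ from $y$ to $x$.
\end{itemize}

Several ingredients are borrowed. The commutator formula is Dub\'edat's
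\cite{dubedat}; we include the computation. The plan of finding local
martingales common to both directions is due to Kyt\"ol\"a and Kemppainen
\cite{kk}. Theirs are polynomials in the endpoints and the coefficients of the
Loewner map, and for a given $\kappa$ only the moments of low degree exist.
Fixing the scale through the total capacity, and observing the final map only
far above the real line, are ideas taken from \cite{ly}. What we add is the
proof that the bounded function $u$ satisfies the second equation as well as
the first.

Section \ref{prelim} recalls the standard description of $SLE_\kappa$ between
two real points, states the theorem, and introduces $u$. Section \ref{comm}
computes the commutator, and Section \ref{main} proves the theorem. A calculus
lemma about $u$ is left for Section \ref{finalsec}.

From now on $0<\kappa<8$, that is, $a>1/4$, and we drop $\kappa$ from the
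notation.

\section{\texorpdfstring{$SLE$ in $\Half$ between two real points}{SLE in H
between two real points}}\label{prelim}

Let $\Prob^{x,y}$ be the law of $SLE$ in $\Half$ from $x$ to $y$, where
$x\ne y$ are real. The curve $\gamma$ is almost surely bounded, and for
$\kappa\le4$ it is simple and meets $\R$ only at its endpoints \cite{rs}. Let
$D_\infty$ be the unbounded component of $\Half\setminus\gamma$. Define the
conformal map $g:D_\infty\to\Half$ and the number $T<\infty$ by
\[ g(z)=z+\frac{aT}{z}+O(|z|^{-2}),\qquad z\to\infty. \]
As usual, the law of $D_\infty$, or of $g$, means the law of $g^{-1}$ in the
space of holomorphic functions on $\Half$ with locally uniform convergence.

\begin{theorem}\label{maint}
If $0<\kappa<8$, then $D_\infty$, or equivalently $g$, has the same law under
$\Prob^{x,y}$ and $\Prob^{y,x}$. In particular, if $\kappa\le4$, the time
reversal of $SLE$ from $x$ to $y$ is $SLE$ from $y$ to $x$, up to
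parametrization.
\end{theorem}

For a constant $\beta$ and a standard Brownian motion $B$, consider
\begin{equation}\label{sde}
 dU_s=\frac{\beta\,ds}{V_s-U_s}+dB_s,\qquad dV_s=\frac{a\,ds}{V_s-U_s},
\end{equation}
run until $V_s-U_s$ reaches $0$, together with the solution $g_s$ of
\eqref{loewner}. The only other fact about $SLE$ that we quote is the usual
M\"obius change of coordinates, which identifies $SLE$ from $x$ to $y$ with
$SLE_\kappa(\kappa-6)$ until the curve reaches $y$ or separates it from
infinity.

\begin{proposition}[{\cite[Theorem 3]{sw}}]\label{coord}
Under $\Prob^{x,y}$, the driving function $U_s$ of $\gamma$ and the point
$V_s=g_s(y)$ solve \eqref{sde} with $\beta=3a-1$ and $(U_0,V_0)=(x,y)$. They
first meet at time $T$, and $g=g_T$.
\end{proposition}

Above height $a$, the flow \eqref{loewner} has speed at most one. So for every
driving function,
\begin{equation}\label{speed}
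 \Im z>a+s\quad\Longrightarrow\quad z\in D_s\ \text{ and }\ |g_s(z)-z|\le s.
\end{equation}

Fix $t_0>0$, $n\ge1$, and a smooth compactly supported function
$F:\R\times\C^n\to\R$ with $F(t,\cdot)=0$ for $t\ge t_0$. Write
$\z=(z_1,\dots,z_n)$ and $g(\z)=(g(z_1),\dots,g(z_n))$. On the open set
\[ \states=\{(x,y,t,\z):\ x<y,\ \ t<t_0+1,\ \
      t+\Im z_j>t_0+a+1\text{ for all }j\} \]
define
\[ u(x,y,t,\z)=\E^{x,y}\big[F(t+T,g(\z))\big],\qquad
   r=y-x,\qquad m=\frac{x+y}2 . \]
The integrand is read as $0$ when $t+T\ge t_0$. When $t+T\le t_0+1$ we have
$\Im z_j>a+T$, so $g(\z)$ is defined by \eqref{speed}. Note that $u$ is bounded
and vanishes for $t\ge t_0$.

Take a point $(x,y,t,\z)\in\states$ with $t<t_0$. Start \eqref{sde} from
$(U_0,V_0)=(x,y)$ and put
\[ Z_s=(U_s,\,V_s,\,t+s,\,g_s(\z)). \]
For the opposite direction, start from $(U_0,V_0)=(y,x)$ and put
\[ \tilde Z_s=(V_s,\,U_s,\,t+s,\,g_s(\z)). \]
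In either case let $\sigma$ be the minimum of $t_0-t$ and the meeting time of
$U$ and $V$. By \eqref{speed} the process lies in $\states$ for $s<\sigma$, and
also at $s=\sigma$ unless $U$ and $V$ meet then. For $\beta=3a-1$, the
generators of $Z$ and $\tilde Z$ are
\begin{align*}
 L&=\tfrac12\p_x^2+\frac{3a-1}{r}\,\p_x+\frac ar\,\p_y+\Lambda_x,\\
 \tilde L&=\tfrac12\p_y^2-\frac{3a-1}{r}\,\p_y-\frac ar\,\p_x+\Lambda_y,
\end{align*}
where
\[ \Lambda_x=\p_t+\sum_{j=1}^n\left(\frac a{z_j-x}\,\p_{z_j}
      +\frac a{\bar z_j-x}\,\p_{\bar z_j}\right). \]

We need to know that $u$ is smooth and how it behaves as $r\to0$. The proof,
which uses only scaling and Cauchy's estimate, is in Section \ref{finalsec}.

\begin{lemma}\label{calc}
The function $u$ is $C^\infty$ on $\states$. Let $w=r\,(L-\tilde L)u$. There
are a constant $c$ and a function $\delta:(0,\infty)\to[0,1]$ with
$\delta(0+)=0$ such that, at all points of $\states$ with $t\ge0$,
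\begin{align}
 |u-F(t,\z)|&\le c\,\delta(r),\label{ubound}\\
 |w|&\le c\,(1+|m|+|\z|)\,\delta(r)+c\,r^2.\label{wbound}
\end{align}
\end{lemma}

Theorem \ref{maint} will follow by optional stopping from the next statement.

\begin{proposition}\label{both}
At every point of $\states$ with $0\le t<t_0$, we have $Lu=\tilde Lu=0$.
\end{proposition}

\section{Infinitesimal commutation relation}\label{comm}

\begin{proposition}[Dub\'edat]\label{commute}
$[L,\tilde L]=2a\,r^{-2}\,(\tilde L-L)$.
\end{proposition}

\begin{proof}
Let $\xi=(3a-1)\p_x+a\p_y$ and $\eta=a\p_x+(3a-1)\p_y$. Then
$L=A+\Lambda_x$ and $\tilde L=\tilde A+\Lambda_y$, where
$A=\frac12\p_x^2+r^{-1}\xi$ and $\tilde A=\frac12\p_y^2-r^{-1}\eta$. Using
$\xi r=1-2a=-\eta r$, we find
\begin{align*}
 [\tfrac12\p_x^2,\,-r^{-1}\eta]&=-r^{-2}\,\p_x\eta-r^{-3}\,\eta,\\
 [r^{-1}\xi,\,\tfrac12\p_y^2]&=r^{-2}\,\p_y\xi-r^{-3}\,\xi,\\
 [r^{-1}\xi,\,-r^{-1}\eta]&=(1-2a)\,r^{-3}\,(\xi+\eta).
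\end{align*}
Since $\p_y\xi-\p_x\eta=a(\p_y^2-\p_x^2)$, these add up to
$[A,\tilde A]=2ar^{-2}(\tilde A-A)$.

The remaining part,
$[A,\Lambda_y]+[\Lambda_x,\tilde A]+[\Lambda_x,\Lambda_y]$, is a real vector
field in the variables $\z$. Put $p=1/(z_j-x)$ and $q=1/(z_j-y)$, so that
$q-p=rpq$. The coefficient of $\p_{z_j}$ in this field is
\[ \frac{a^2q^2}{r}+\frac{a^2p^2}{r}-a^2pq\,(q-p)
  =\frac{a^2}{r}\left[p^2+q^2-(q-p)^2\right]
  =\frac{2a}{r^2}\,(aq-ap). \]
So the field equals $2ar^{-2}(\Lambda_y-\Lambda_x)$.
\end{proof}

\begin{corollary}\label{weq}
If $Lu=0$ on an open subset of $\states$, then $(L+r^{-1}\p_x)\,w=0$ there.
\end{corollary}

\begin{proof}
On this set $w/r=-\tilde Lu$, so Proposition \ref{commute} gives
$L(w/r)=2ar^{-3}w$. On the other hand $L(r^{-1})=2ar^{-3}$, so the product rule
gives
\[ L(w/r)=r^{-1}Lw+r^{-2}\p_xw+2ar^{-3}w. \qedhere \]
\end{proof}

The operator $L+r^{-1}\p_x$ is the generator of $Z$ when $\beta=3a$.

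\section{Proof of the main theorem}\label{main}

\begin{proof}[Proof of Proposition \ref{both}]
{\bf Step 1: $Lu=0$.} Run $Z$ with $\beta=3a-1$ from a point
$(x,y,t,\z)\in\states$ with $t<t_0$, and let $\tau$ be its exit time from a
small ball about this point. By Proposition \ref{coord}, the strong Markov
property of \eqref{sde}, and the flow property of \eqref{loewner},
\[ u(Z_{s\wedge\tau})
   =\E^{x,y}\big[F(t+T,g(\z))\mid\mathcal F_{s\wedge\tau}\big]. \]
Since $u$ is smooth, It\^o's formula gives
$\E\int_0^{s\wedge\tau}Lu(Z_v)\,dv=0$. Dividing by $s$ and letting
$s\downarrow0$, we get $Lu=0$ on $\states\cap\{t<t_0\}$.

\medskip\noindent
{\bf Step 2: $w=0$.} Now run $Z$ with $\beta=3a$, from a point with
$0\le t<t_0$. By Step 1 and Corollary \ref{weq}, $w(Z_s)$ is a local martingale
on $[0,\sigma)$.

We first check that it is dominated. For this $\beta$ the drifts in
\eqref{sde} cancel in the combination
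\[ 3V_s-U_s=3y-x-B_s. \]
Since $V$ increases and $U_s<V_s$, it follows that
$2y\le 2V_s\le 3y-x-B_s$. Also $|g_s(z_j)-z_j|\le t_0$ by \eqref{speed}.
Therefore
\[ \sup_{s<\sigma}|Z_s|\le C\,(1+B^*),\qquad B^*=\max_{s\le t_0}|B_s|, \]
where $C$ is nonrandom and depends on the starting point. By \eqref{wbound},
$\sup_{s<\sigma}|w(Z_s)|$ is at most a constant times $(1+B^*)^2$, which is
integrable.

Next, $w(Z_s)\to0$ as $s\uparrow\sigma$. If $U$ and $V$ meet at time $\sigma$,
this follows from \eqref{wbound}, because $r\to0$ while $Z_s$ stays bounded.
Otherwise $Z_\sigma$ is a point of $\states$ with time coordinate $t_0$, and
$w$ vanishes there because $u$ is smooth and is zero for $t\ge t_0$.

Optional stopping and dominated convergence give $w(Z_0)=0$. Hence
$\tilde Lu=Lu-w/r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maint}]
Let $x<y$ and $\Im z_j>t_0+a+1$. Run $\tilde Z$ with $\beta=3a-1$ from
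$(x,y,0,\z)$; by Proposition \ref{coord}, this is $SLE$ from $y$ to $x$. By
Proposition \ref{both}, $u(\tilde Z_s)$ is a bounded local martingale on
$[0,\sigma)$. As $s\uparrow\sigma$, it tends to $F(T,g(\z))$ if $T\le t_0$, by
\eqref{ubound}, and to $0$ if $T>t_0$. Thus
\begin{equation}\label{equal}
 \E^{y,x}\big[F(T,g(\z))\big]=u(x,y,0,\z)=\E^{x,y}\big[F(T,g(\z))\big].
\end{equation}

Choose $z_1,z_2,\dots$ dense in $\{\Im z>t_0+a+1\}$. Since $n$ and $F$ are
arbitrary, \eqref{equal} shows that the sequence $(g(z_j))_{j\ge1}$ has the same
distribution under the two measures restricted to $\{T<t_0\}$. By the identity
theorem, this sequence determines $g^{-1}$. It does so measurably, since an
injective Borel map between standard Borel spaces has a Borel inverse. So the
two laws of $g$ agree on $\{T<t_0\}$. Letting $t_0\to\infty$ proves the first
assertion.

If $\kappa\le4$, then $\gamma$ is a simple curve whose trace is the closure of
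$\Half\cap\p D_\infty$. Hence $D_\infty$ and the choice of starting point
determine $\gamma$ up to parametrization, and the second assertion follows.
\end{proof}

\section{Proof of Lemma \ref{calc}}\label{finalsec}

Constants $c$ in this section depend only on $a$, $t_0$, $n$ and $F$. Let
$\gamma_*$ be an $SLE$ from $-1/2$ to $1/2$, with corresponding $T_*$ and
$g_*$, and let $h_*(z)=g_*(z)-z$. By conformal invariance we may realize $SLE$
from $x$ to $y$, for all $x<y$ at once, as $m+r\gamma_*$. Then
\[ T=r^2\,T_*,\qquad h(z):=g(z)-z=r\,h_*\Big(\frac{z-m}{r}\Big), \]
and $u=\E[\Phi]$ with $\Phi=F(t+T,\z+h(\z))$. Set
$\delta(r)=\E[(r^2T_*)\wedge1]$. Since $T_*<\infty$ almost surely,
$\delta(0+)=0$.

\medskip\noindent
{\bf Smoothness.} Fix $\gamma_*$. The function $\Phi$ is smooth on the open
subset $\{t+T<t_0+1\}$ of $\states$, because there $h$ is holomorphic near each
$z_j$. It is zero on the open subset $\{t+T>t_0\}$. So $\Phi$ is smooth on
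$\states$, and all its derivatives vanish unless $t+T\le t_0$. In that case
$\Im z_j>a+T+1$, so \eqref{speed} gives $|h|\le T$ on the unit disk about
$z_j$. By Cauchy's estimate,
\begin{equation}\label{cauchy}
 |h^{(k)}(z_j)|\le k!\,T\le k!\,(t_0-t),\qquad k\ge0.
\end{equation}
In the coordinates $(m,r,t,\z)$ we have $\p_mT=0$, $r\p_rT=2T$, and
\begin{equation}\label{rules}
 \p_mh^{(k)}=-h^{(k+1)},\qquad
 r\p_rh^{(k)}=(1-k)\,h^{(k)}-(z-m)\,h^{(k+1)}.
\end{equation}
By the chain rule, each partial derivative of $\Phi$ is therefore bounded on
each compact subset of $\states$ by a nonrandom constant. So $u$ is smooth, and
we may differentiate under the expectation.

\medskip\noindent
{\bf Proof of \eqref{ubound}.} If $t\ge t_0$, the left side is zero. Let
$t<t_0$. If $T\le1$, then $|h(z_j)|\le T$ by \eqref{speed}, and so
$|\Phi-F(t,\z)|\le cT$. If $T>1$, the difference is at most $2\max|F|$. Taking
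expectations gives \eqref{ubound}.

\medskip\noindent
{\bf Proof of \eqref{wbound}.} Since $\p_x+\p_y=\p_m$ and $\p_y-\p_x=2\p_r$,
\begin{equation}\label{difference}
 r\,(L-\tilde L)\Phi=(4a-1-r\p_r)\,\p_m\Phi
   -2\Re\sum_{j=1}^n\frac{a\,r^2}{(z_j-x)(z_j-y)}\,\p_{z_j}\Phi .
\end{equation}
This vanishes unless $t+T\le t_0$, which we now assume. As $t\ge0$, we have
$T\le t_0$, and hence $T\le c\,(T\wedge1)$. By \eqref{cauchy},
$|\p_{z_j}\Phi|\le c$. Since $\Im z_j>a$, the sum in \eqref{difference} is at
most $c\,r^2$ in absolute value. Finally,
\[ \p_m\Phi=-2\Re\sum_{j=1}^n h'(z_j)\,(\p_{z_j}F)(t+T,\z+h(\z)), \]
so \eqref{cauchy} and \eqref{rules} give
\[ |\p_m\Phi|\le c\,T,\qquad |r\p_r\p_m\Phi|\le c\,(1+|m|+|\z|)\,T. \]
Taking expectations in \eqref{difference} gives \eqref{wbound}. \qed

\begin{remark}
The proof of Theorem \ref{maint} is now complete. The version with a prescribed
time duration, \cite[Theorem 2]{ly}, follows from it. Since $T$ is a function of
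$g$, the two conditional laws of $g$ given $T$ agree for almost every value of
$T$. By scaling, the laws given $T=1$ agree for almost every $r$, so it is
enough to see that they are continuous in $r$. In \cite{ly} they are defined by
letting $X=|V-U|$ be the Bessel bridge
\[ dX_s=\Big(\frac{2a}{X_s}-\frac{X_s}{1-s}\Big)\,ds+dB_s,\qquad X_0=r, \]
with $V$ still solving the second equation in \eqref{sde}. Let $X'$ be the
solution started from $r'>r$ with the same $B$. Then $X'\ge X$, and subtracting
the two equations gives
\[ (X'_s-X_s)+2a\int_0^s\Big(\frac1{X_v}-\frac1{X'_v}\Big)\,dv\le r'-r. \]
So in both directions the driving function is continuous in $r$ for the uniform
norm, and the law of $g$ is continuous in $r$ as well.
\end{remark}

\end{document}
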